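# RAC-drawability is ∃ℝ-complete with two crossings per edge and bounded degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schaefer proved that deciding whether a graph has a straight-line drawing with right-angle crossings is ∃ℝ-complete, even with at most eleven crossings per edge. He asked whether the number of crossings can be lowered, whether the degree can be bounded, and whether hardness survives a fixed tolerance in the angle. We prove ∃ℝ-completeness with two crossings per edge and bounded degree simultaneously, with or without a prescribed embedding. For prescribed embeddings we also prove it when crossing angles need only be at least α, for every fixed rational multiple α of π in (0, π/2].

## 1. Introduction

A *drawing* of a graph maps the vertices to distinct points and the edges to straight segments with no vertex in their interiors. Two edges *cross* if their interiors meet. Thus edges never overlap, and adjacent edges never cross.

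For 0 < α ≤ π/2, an *α-drawing* is a drawing in which all crossing angles are at least α [7]. A *RAC drawing* is a π/2-drawing [6]. An *embedding* is a topological drawing, possibly with crossings, considered up to homeomorphisms of the plane. A drawing or embedding is *k-plane* if every edge has at most k crossings.

**Previous results.** RAC-drawability was shown to be NP-hard by Argyriou, Bekos and Symvonis [2], and to lie in ∃ℝ by Bieker [5]. Bekos et al. [4] proved NP-hardness for 1-plane RAC drawings.

The strongest previous result I know of is due to Schaefer [9, 10]. He proved that the problem is ∃ℝ-complete, with or without a prescribed embedding, even with at most eleven crossings per edge. (The preprint [9] states ten, and the journal version [10] states eleven.) His reduction for the problem without an embedding uses unbounded degree. He also allows angles to deviate from π/2, but only by a doubly exponentially small amount. The three questions in the abstract are posed in [9, Section 6].

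**New results.** Deciding whether an integer polynomial of degree at most four has a real zero is ∃ℝ-complete; see [11]. We reduce from this problem.

**Theorem 1.** There are a constant Δ and a polynomial-time algorithm with the following property. Given an integer polynomial f of degree at most four, it outputs a graph of maximum degree at most Δ and a 2-plane embedding D of that graph, such that:

- (a) if f has a real zero, the graph has a RAC drawing with embedding D;
- (b) if f has no real zero, the graph has no RAC drawing at all.

Consequently, each of the following is ∃ℝ-complete on graphs of maximum degree Δ:

- RAC-drawability;
- the existence of a k-plane RAC drawing, for every fixed k ≥ 2;
- RAC-drawability with a prescribed 2-plane embedding.

**Theorem 2.** Fix α ∈ (0, π/2] with α/π rational. It is ∃ℝ-complete to decide whether a given 2-plane embedding of a graph of maximum degree five is realized by an α-drawing.

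Theorem 1 answers Schaefer's first two questions. Theorem 2 answers the third for prescribed embeddings. It covers, for example, every threshold that is a whole number of degrees.

All these problems lie in ∃ℝ. One guesses the coordinates and checks the angles and the embedding in polynomial time on a real RAM, which suffices by [8]. (The constant cos α is algebraic.) So only hardness needs proof.

**Method.** Sections 2 and 3 encode f in the column widths and row heights of a grid whose edges have prescribed relative directions. Section 4 enforces these directions by closed chains of edges, each crossing only its two neighbours. Section 5 forces every crossing of every chain by a subgraph of constant size, without forcing the global embedding.

The bundles of paths in Section 5 and their greedy analysis come from Schaefer [9]. Confining variables to a tiny range is a known technique, used for example in [1]. Rigidity from crossing angles was studied earlier by Arikushi and Tóth [3].

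## 2. Equations with solutions close to 1

**Lemma 3.** From f one can compute in polynomial time a system Φ of constraints of the forms

(E) a = b,  (S) a + b = c + d,  (P) ac = bd,  (N) ac ≠ bd.

The variables within each constraint are distinct, and exactly one constraint has type (N). Moreover:

1. If Φ has a positive solution, then f has a real zero.
2. If f has a real zero, then Φ has solutions arbitrarily close to (1,…,1) in which ac < bd holds in the constraint (N).

*Proof.* Let F(x₀,…,xₙ) = x₀⁴ f(x₁/x₀,…,xₙ/x₀). Then f has a real zero if and only if F has one with x₀ ≠ 0.

Since F has no constant term, it is computed from 0, x₀,…,xₙ by polynomially many additions, subtractions and multiplications. Integer coefficients are handled by repeated doubling. Introduce a variable [g] for each value g of this computation, and put u = [0]. The intended meaning is [g] = u(1+g).

Encode g = g′ + g″ by [g] + u = [g′] + [g″]. Encode a subtraction by rewriting it as an addition. Encode g = g′g″, using two new variables s and t, by

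s + u = [g′] + [g″],  tu = [g′][g″],  [g] + s = t + u.

Finally add [F] = u and [x₀]u ≠ uu. Make the variables within each constraint distinct by introducing copies with (E).

In a positive solution, the numbers [g]/u − 1 obey the computation. They therefore give a zero of F with x₀ ≠ 0.

Conversely, F is homogeneous, so such a zero can be scaled to be arbitrarily small with x₀ < 0. Take u = 1. All values of the computation tend to 0, so all variables tend to 1, and [x₀]u < uu. ∎

## 3. A grid with prescribed directions

Fix α as in Theorem 2. For segments or nonzero vectors e and e′, let ∠(e,e′) ∈ ℝ/πℤ be the angle that rotates the line of e to the line of e′.

Let λ > 0 satisfy λ² − 1 = 2λ cos α. We write (x,y) for the point x + yλe^{iα} of the complex plane. The words *horizontal*, *vertical* and *square* refer to these coordinates. For α = π/2 they are the usual Cartesian coordinates.

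For nonzero reals w and h,

∠((w,h), (−w,h)) = α  if and only if  (h − w)(λ²h + w) = 0.  (1)

Indeed, the conjugate of the first vector times the second equals λ²h² − w² + 2iλwh sin α. This is a real multiple of e^{iα} exactly when λ²h² − w² = (λ² − 1)wh.

### The graph H

Suppose Φ has m variables and K constraints of types (S), (P) and (N).

- Give the i-th variable, say a, the interval I_a = [2i−1, 2i].
- Give the k-th of these K constraints the interval J_k = [2m+3k−2, 2m+3k]. Let J′_k and J″_k be its first and second unit subintervals.

All the intervals I_a and J_k are disjoint. Start with the integer grid graph on [0, 2m+3K+1]², and *mark* the following squares:

- I_a × I_a for every variable a;
- I_a × I_b for every constraint a = b;
- for the k-th remaining constraint, with variables a, b, c, d as in Lemma 3, the unit squares J′_k × I_a, J″_k × I_b, I_c × J′_k and I_d × J″_k, and the *block* J_k × J_k.

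The marked squares are pairwise disjoint closed sets, and they avoid the boundary of the grid. Modify them as follows.

- In each marked unit square and each (S)-block, delete everything in the interior. Add a centre vertex joined to the four corners. These four edges form a *cross*.
- In each (P)- or (N)-block, let p be the upper left corner, q the centre, and r the lower right corner. Delete the edges leaving q upwards and to the right, and add the edges pq and qr.

This gives a graph H with a crossing-free *reference drawing*. We group its edges into *classes*:

- all horizontal and vertical edges form one class;
- each cross is a class;
- the pair {pq, qr} of each (P)-block is a class.

The edges pq and qr of the (N)-block belong to no class, and we call them *placeholders*. For any graph G containing them, G\* denotes the result of replacing them by the single edge pr. The vertex q is kept.

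A drawing is *faithful* if ∠(e,e′) has its reference value whenever e and e′ belong to the same class.

**Lemma 4.** If H\* has a faithful drawing, then f has a real zero.

*Proof.* Rotate the drawing so that horizontal edges are horizontal and vertical edges are vertical. For a unit interval I of the grid, let w(I) be the signed x-increment along the edge I × {0}. Let h(I) be the signed y-increment along {0} × I. Consecutive edges of the bottom side are collinear and do not overlap, so all w(I) have the same sign. Likewise all h(I) have the same sign.

Consider a corner of a marked square, or the centre of a (P)- or (N)-block. No grid edge directly below it or directly to its left has been deleted. Its coordinates are therefore those of the corresponding vertices on the bottom and left sides.

Opposite edges of a cross are collinear, so they form the diagonals of its marked square. By (1), these diagonals have angle α in the reference drawing, and hence in the given one. By (1) again, the total width w and height h of that square satisfy w = κh. Here κ = 1 if widths and heights have the same sign, and κ = −λ² otherwise. In particular, κ is the same for all crosses.

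Give each variable a the value |w(I_a)| = |κh(I_a)|. The marked unit squares enforce all constraints (E). They also show that the widths w₁, w₂ and heights h₁, h₂ of a block satisfy

|w₁| = a,  |w₂| = b,  |κh₁| = c,  |κh₂| = d.

The cross of an (S)-block now gives a + b = c + d.

In a (P)- or (N)-block we have q − p = (w₁, −h₂) and r − q = (w₂, −h₁). These vectors are parallel exactly when ac = bd, and in that case q is interior to the segment pr. In a (P)-block they are parallel by faithfulness. In the (N)-block they are not, because the edge pr cannot contain q. So Φ has a positive solution, and Lemma 3 applies. ∎

Conversely, a positive solution of Φ defines a *stretched drawing* of H:

- The column and the row of I_a get size a.
- The two columns of J_k get widths a, b, and its two rows get heights c, d.
- All other columns and rows keep size 1.
- The centre of each cross is placed at the centre of its square.

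Squares containing crosses remain squares, and the path pqr of each (P)-block remains straight. So the stretched drawing is faithful. It tends to the reference drawing as the solution tends to (1,…,1). If ac < bd in (N), the vertex q of that block lies strictly on the lower left side of the line pr.

## 4. Enforcing directions with two crossings per edge

Subdivide every edge belonging to a class at its midpoint. We call the two resulting edges *halves*.

### Curves through the classes

For each class we choose a tree in the plane that meets H exactly in the midpoints of the edges of that class.

- For a cross, take three sides of the square spanned by its four midpoints.
- For a (P)-block, translated to [0,2]², take the path (½, 3/2), (3/2, 3/2), (3/2, ½).
- For the horizontal and vertical edges, call a unit square *empty* if it is a face of H. Join the centre of every empty square to the midpoints of its four sides, and take a spanning tree of the resulting graph.

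In the last case, every marked square is surrounded by a ring of empty squares, and the lower left unit square of each (P)- or (N)-block is empty. So the graph used is connected and contains all the required midpoints.

For each tree, take the boundary of its 1/16-neighbourhood in the maximum norm of our coordinates. These boundaries are pairwise disjoint simple closed polygons. The polygon of a class crosses each half of that class exactly once and meets H nowhere else. Its arcs between consecutive halves have bounded size and have their corners in (1/16)ℤ².

**Uniformity convention.** Each object constructed from now on belongs to one feature of the picture, such as a half, an arc or a crossing. It lies within bounded distance of that feature, and its requirements involve only the picture within bounded distance. At each of the finitely many stages, only finitely many such surroundings occur, up to integer translation. We fix one choice for each and use it everywhere.

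Thus all "sufficiently small" parameters of the construction are constants depending only on α. The construction is driven by a fixed finite table, runs in polynomial time, and puts O(1) segments in each unit square. For α = π/2 we choose all coordinates rational.

**Lemma 5.** There are pairwise disjoint oriented simple closed polygons, one for each class and called its *track*, with the following properties.

1. Every side e and the next side e′ satisfy ∠(e,e′) = α.
2. A track meets each half of its class in exactly one side, which lies in the interior of that half. It meets H nowhere else.

*Proof.* Orient the polygons above. Wherever one crosses a half e, reroute it locally. Let it arrive along a line obtained by rotating e by −α, run briefly along e, and leave on the other side along a line obtained by rotating e by α.

Replace the remaining parts by simple paths of horizontal and vertical segments, within thin disjoint neighbourhoods. Property 2 now holds, and all directions are multiples of α modulo π. These multiples form a finite cyclic group.

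It remains to repair each corner c that violates property 1. Such a corner does not lie on H. Let d and d′ be its incoming and outgoing unit directions, which are not parallel. Choose k ≥ 2 with e^{ikα}d = ±d′. Choose a vector φ that has positive inner product with d and d′ and is orthogonal to none of the vectors e^{ijα}d.

For 0 ≤ j ≤ k, let d_j = ±e^{ijα}d, with the sign chosen so that ⟨d_j, φ⟩ > 0. Then d₀ = d and d_k = d′. Write

d₁ + … + d_{k−1} = σd + τd′  with σ, τ ∈ ℝ.

Replace the corner by the path from c − εσd to c + ετd′ with steps εd₁,…,εd_{k−1}. Shorten or prolong the two old sides accordingly.

The new path, including the two old sides, is strictly monotone in direction φ, so it is simple. For small ε it meets nothing else. All its corners satisfy property 1. ∎

The part of a track between two consecutive halves is a *leg*. Prolong each side of each leg slightly at both ends, and make it a new edge with two new endpoints. We call these edges *helpers*.

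The halves and helpers of a class form a cyclic sequence, its *chain*. Each edge of a chain crosses its two neighbours, at angle α, and crosses nothing else.

Let G₀ consist of the subdivided graph H and all helpers. The marked squares are disjoint, so G₀\* has maximum degree five.

### Realizing the embedding

We state the next step so that it also applies in Section 5. Call a drawn graph G an *extension* if it contains the subdivided reference drawing of H and a chain for every class, and if:

- its only crossings are those between consecutive edges of a chain;
- no helper shares an endpoint with the subdivided H or with a helper of another class;
- in the (N)-block, all edges at q other than the placeholders leave q strictly on the lower left side of pr.

The graph G₀ is an extension. For any extension G, let D(G) be the embedding of G\* obtained by routing pr along the upper right side of the placeholders and then deleting them. It is 2-plane.

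**Lemma 6.** If f has a real zero and G is an extension, then D(G) is realized by a drawing in which all crossing angles equal α.

*Proof.* Take a solution from Lemma 3(2), and move H to its stretched drawing, keeping the subdivision vertices at the midpoints. Horizontal edges, vertical edges and crosses keep their directions. The class of a (P)-block turns by some small angle; rotate all its helpers by that angle about the centre of the block. Leave all other vertices fixed. The angles between consecutive chain edges are unchanged.

As the solution tends to (1,…,1), all displacements tend to zero. Sufficiently small displacements do not change the embedding of G.

In the (N)-block, q now lies strictly on the lower left side of pr. By the third condition on extensions, no edge enters the thin triangle pqr. So replacing the placeholders by the segment pr realizes D(G). ∎

### Proof of Theorem 2

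Output D(G₀). If f has a real zero, Lemma 6 gives the required drawing.

Conversely, suppose an α-drawing realizes D(G₀). After a reflection, we may assume that the corresponding homeomorphism preserves orientation. It maps each track Π to a simple polygon Π′ whose corners are the crossings of the chain. It preserves the cyclic order at each crossing, so it maps left turns to left turns and right turns to right turns.

By Lemma 5(1), each left turn of Π has signed turning angle α, and each right turn has turning angle α − π. In an α-drawing, a left turn at a crossing lies in [α, π−α], and a right turn lies in [α−π, −α]. Hence every turning angle of Π′ is at least the corresponding angle of Π.

The two simple polygons have the same orientation, so their turning angles have the same sum, either 2π or −2π. Therefore all corresponding turning angles are equal.

It follows that ∠(e,e′) has its reference value for any two edges of a chain. In particular, the two halves of an edge are parallel. They share an endpoint and do not overlap, so they form one segment. We obtain a faithful drawing of H\*, and Lemma 4 gives a real zero of f. ∎

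## 5. Forcing the crossings with bounded degree

From now on α = π/2. We use one elementary fact repeatedly.

**(F)** *In a RAC drawing, no edge crosses two edges that have a common endpoint.*

Otherwise both edges would contain the perpendicular from their common endpoint to the first edge, and they would overlap.

We will force each crossing of a chain by a small subdivision of K₃,₃ in which no other pair of edges can cross. Such a subdivision has to get from one side of a chain to the other, but the chain edges already have two crossings each. We therefore build *gates*, in which edges of the chain itself provide the connection.

### 5.1 Gates

Consider the staircase with corners (i,i) and (i+1,i), for i ∈ ℤ, and prolong each side by ¼ at both ends. For j = 0,…,14 put

a_j = (3j+2, 3j),  b_j = (3j−¼, 3j),  b′_j = (3j+2, 3j+9/4),  c_j = (3j−¼, 3j+9/4).

Prolong the horizontal helper with left end b_j, and the vertical helper with upper end b′_j, until they meet at a_j. Identify their ends there. This gives edges

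g_j = a_jb_j  and  g′_j = a_jb′_j,

and creates no new crossing. Together with two other helpers, they enclose an empty unit square with corner a_j.

The *box* of the gate is [−1,46]². Its *poles* are s = (46,−1) and t = (−1,46), and its *diagonal* is the segment st. Its *soft segments* are

sa_j,  b_jc_j,  b′_jc_j,  c_jt  (j = 0,…,14).

They lie in the box, and they meet each other and the helpers only at endpoints. For b_jc_j and b′_jc_j this is immediate from the coordinates. For the others, note that the helpers and those segments lie in the strip −5/2 ≤ x − y ≤ 2, and touch its boundary only at the points a_j and c_j.

We may assume that every leg has a corner, by adding a small detour if necessary. Cut off one corner of each leg by a fine regular staircase. In this staircase install six scaled copies of the gate, with at least ten steps before, between and after their boxes. Lemma 5 still holds, and the boxes meet no edges other than those of their staircase.

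We call halves, helpers and placeholders *hard edges*.

### 5.2 Witnesses

A set *passes* a gate if it meets the box exactly in the diagonal.

Let e and e′ be crossing hard edges. A *witness* for this crossing is a set W = C ∪ R with the following properties.

- C is a simple closed polygon through six points v₁,…,v₆, in this order, where e = v₁v₄ and e′ = v₃v₆.
- R is a polygonal arc from v₂ to v₅ that meets C only at its ends.
- W passes at most six gates, and their boxes are disjoint from e, e′, v₂ and v₅.
- Outside these boxes, W meets hard edges only at vertices.

Combinatorially, C, R, e and e′ form a hexagon with its three long diagonals, that is, a subdivision of K₃,₃.

**Lemma 7.** Every crossing has a witness of bounded diameter.

*Proof.* Let k be a half. On each of its two legs, number the gates 1,…,6 starting from k. Let T(k,i) consist of k and the parts of the chain reached from k, in both directions, up to the diagonal of gate i. Fill in the unit squares at the points a_j in these parts. Also fill in the triangle on the near side of the diagonal in each of the two last boxes. The set T(k,i) is a tree with some parts thickened to discs, so it is contractible.

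Gate 4 from one end of a leg is gate 3 from the other end. The sets T(k,4) of consecutive halves therefore overlap along the whole gap between those two gates. So there is a half uv such that e and e′ lie in

T₀ = T(uv,4)

and avoid its two last boxes. Here v denotes the subdivision vertex. Let vu′ be the other half of the same edge of H, and put

T₁ = T(uv,5) ∪ T(vu′,1) ∪ (the two last boxes of T₀).

The sets T(uv,5) and T(vu′,1) meet only at v. This holds even if the two halves are joined by a leg, since gate 1 from one end is gate 6 from the other. Hence T₁ is contractible too.

The rest of the hard drawing is attached to T₁ only at u, at u′ and along four diagonals. It is attached to T₀ only at u, at v and along two diagonals.

Thicken T₁ slightly to a polygonal disc B₁ whose boundary goes through u and u′, passes the four last gates, and otherwise avoids hard edges. Inside B₁, thicken T₀ to a thinner disc B₀ whose boundary C

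- goes through u, v and the four endpoints of e and e′;
- passes the two last gates of T₀;
- otherwise avoids hard edges;
- meets ∂B₁ only at u.

This is possible because the listed vertices lie on the boundary of T₀. The edges e and e′ are chords of B₀ that cross once, so their endpoints alternate on C. Label them v₁, v₃, v₄, v₆, and choose v₂ and v₅ on the appropriate arcs of C, outside T₁.

The set B₀ ∪ T₁ is a slight thickening of part of T₁ together with the rest of T₁, so its complement is connected. From each of v₂ and v₅, walk in this complement until ∂B₁ is first reached. These walks avoid the hard edges and the six boxes in question. Together with ∂B₁ − {u}, they contain the required arc R.

The whole construction stays close to one edge of H and at most four legs, so its diameter is bounded. ∎

Choose the witnesses according to the uniformity convention. If u or u′ is the vertex q of the (N)-block, take B₁ thin enough that near q it lies in a narrow cone around the corresponding half.

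### 5.3 The graph

Take the union of the soft segments of all gates and of all witnesses, omitting from each witness the interiors of the diagonals it passes. Place a vertex at every segment endpoint, every isolated intersection of two segments, and every existing vertex on this union.

The result is a crossing-free straight-line graph S that meets hard edges only at common vertices. Different witnesses may intersect; they then simply share vertices or edges of S.

By uniformity, S has bounded degree. There is also a constant L such that the part of S coming from any one witness and any six gates has at most L edges.

Replace every edge of S by a *bundle* of 4L + 63 paths of length two with the same ends. Draw each bundle without crossings, very close to the edge it replaces. Let G consist of the hard edges and all bundles.

The graph G has bounded degree, is computable in polynomial time, and is an extension. The reduction outputs G\* and D(G). **Lemma 6 now proves Theorem 1(a).**

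### 5.4 Soundness

Fix an arbitrary RAC drawing of G\*. From here on, all statements about crossings refer to this drawing.

**Lemma 8.** Given at most 31 hard edges and at most L bundles, one can select a path from each bundle so that the selected paths cross neither each other nor the given hard edges.

*Proof.* Select the paths one at a time. At each step there are at most 31 + 2L edges to avoid. By (F), each of them crosses at most two paths of the current bundle. So at most 4L + 62 paths are excluded. ∎

**Lemma 9.** Every hard edge e crosses at most two of the edges g₀,…,g₁₄ of any gate.

*Proof.* Apply Lemma 8 to the soft segments of the gate, avoiding e and the thirty edges g_j, g′_j. Each soft segment is now represented by a path. The edges g_j and g′_j, together with the paths from b_j and b′_j to c_j, form a simple closed curve Λ_j.

Let i ≠ j. The selected paths join a_i to s, and join b_i and b′_i to t, without meeting Λ_j. Each of g_i and g′_i can meet Λ_j only by crossing g_j or g′_j, and by (F) it does so at most once. This leaves two cases.

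- If Λ_j does not separate s from t, then neither g_i nor g′_i meets Λ_j.
- If Λ_j separates s from t, then each of g_i and g′_i crosses exactly one of g_j and g′_j. By (F), they cross different ones.

We first exclude the second case. Crossing is symmetric, so if one Λ_j separates the poles, then all do. Suppose so. For this argument only, name the two edges at a_j, for j = 1, 2, so that g_j crosses g₀ and g′_j crosses g′₀.

The edges g₁ and g₂ are then parallel and do not cross. So g₁ crosses g′₂, and g₂ crosses g′₁. It follows that g₀ ⊥ g₁ ⊥ g′₂ ⊥ g′₀, and hence g₀ ⊥ g′₀.

Choose Cartesian coordinates with origin a₀, with g₀ on the positive x-axis and g′₀ on the positive y-axis. For j = 1, 2, the edge g′_j is horizontal and crosses g′₀, so a_j lies above the x-axis. Hence g_j runs vertically downwards from a_j. Since g₁ crosses g′₂, the point a₁ is higher than a₂. Since g₂ crosses g′₁, the point a₂ is higher than a₁. This is a contradiction.

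Thus the curves Λ_j are pairwise disjoint, and none separates the poles. On the sphere, let Ω_j be the closed disc bounded by Λ_j that contains neither pole. Every other curve Λ_i is joined to s without meeting Λ_j, so it lies outside Ω_j. The discs Ω_j are therefore pairwise disjoint.

If e crosses g_j, then it crosses neither g′_j, by (F), nor a selected path. Its interior meets Λ_j exactly once, so one of its endpoints lies in Ω_j. This can happen for at most two values of j. ∎

**Lemma 10.** Any two consecutive edges e and e′ of a chain cross.

*Proof.* Consider their witness W. For each gate that W passes, in turn, choose one of its fifteen edges g_j that crosses neither e, nor e′, nor an edge chosen earlier. There are at most seven edges to avoid. By Lemma 9 they exclude at most fourteen choices.

In W, replace the diagonal of each such gate by the route s, a_j, b_j, c_j, t through the chosen edge. In the construction, this route lies in the box of the gate. That box meets the rest of W only at the poles and is disjoint from e and e′. So the modified witness, together with e and e′, is still a subdivision of K₃,₃.

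It consists of at most eight hard edges and at most L edges of S. Use Lemma 8 to select paths for the latter, avoiding these hard edges.

We obtain a subdivision of K₃,₃ in G\* in which no two edges cross, except possibly e and e′. Since K₃,₃ is not planar, e and e′ cross. ∎

**Proof of Theorem 1(b).** Suppose G\* has a RAC drawing. By Lemma 10, consecutive edges of each chain are perpendicular, as they are in the construction. Hence ∠(e,e′) has its reference value for any two edges of the same chain.

In particular, the two halves of each subdivided edge are parallel, so they form one segment. This gives a faithful drawing of H\*. By Lemma 4, f has a real zero. ∎

## 6. What remains open

Theorem 1 determines the complexity of k-plane RAC-drawability for every k ≥ 2. The remaining case k = 1 is NP-hard [4], and we do not decide whether it lies in NP.

The constant Δ has not been optimized. For α < π/2, our result needs a prescribed embedding, because (F) fails for α-drawings.
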